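\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Equality in free braided monoidal categories is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the word problem for the free braided monoidal category on a finite signature is undecidable. One object suffices, together with a multiplication, a unit, a comultiplication, and a counit subject to no axioms at all. This disproves a conjecture of Delpeuch and Vicary, and it implies that braided monoidal categories, unlike symmetric ones, have no type theory with decidable equality. The same holds for balanced and for braided closed monoidal categories. The proof stores the counters of a machine in a pure braid, in such a way that the computation is carried out by naturality of the braiding.
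\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Type theories and word problems}

A syntax for monoidal categories should relieve its user of the structural equations. In the symmetric case this can be done completely. Shulman~\cite{Shu19} gives a type theory, modeled on Sweedler notation, in which two terms denote the same morphism of the free symmetric monoidal category exactly when they differ by renaming labels and reordering scalars. He asks how far this can be extended to other kinds of monoidal category, including braided and closed ones. The braided case is particularly desirable, since much of the theory of Hopf monoids is developed in that generality.

Behind any such syntax lies the \textbf{word problem}: given two expressions built from generating morphisms, decide whether the structural axioms alone make them equal. It is decidable for monoidal categories~\cite{DV22}, for strict higher categories~\cite{Mak05}, and, by the above, for symmetric monoidal categories. For braided monoidal categories with no generating morphisms it is the word problem for braid groups, which Artin solved.

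With generating morphisms, Joyal and Street~\cite{JS91} identified equality with a kind of isotopy of three-dimensional string diagrams, but this does not provide an algorithm. Delpeuch and Vicary~\cite{DV21} showed that the problem is at least as hard as recognizing the unknot. They conjectured that it is nevertheless decidable, as is the more general word problem for 3-cells of Gray categories~\cite[Conjecture 45]{DV21}. Our purpose is to show that it is not.

\begin{thm}\label{thm:main}
Let $\Sigma_4$ be the signature with one object $X$ and four morphisms
\[ \mu:X\otimes X\to X,\qquad \eta:I\to X,\qquad \Delta:X\to X\otimes X,\qquad \varepsilon:X\to I. \]
There is a term $I\to I$ such that the set of terms equal to it in the free braided monoidal category on $\Sigma_4$ is undecidable, and indeed many-one complete among computably enumerable sets. The same is true in the free balanced monoidal category and the free braided monoidal closed category on $\Sigma_4$.
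\end{thm}

We emphasize that no equations are imposed on the generators. Thus no effective notation that is sound and complete for braided monoidal categories can have computable normal forms or a decidable equality judgment. Nor is there a computable bound on the size of the diagrams needed in passing between two equal ones.

\subsection{Storing integers in a braid}

Here is the idea, informally. We write composites from left to right. To \emph{sweep} a strand is to carry it once around all the other strands. Let $\varphi$ and $\omega$ be the sweeps of the first and third strands, and let $v$ be a generator with two inputs and two outputs, applied to the first two strands. Since $\varphi v\varphi$ does not commute with $\omega$, the morphism $\omega^{-a}(\varphi v\varphi)\omega^{a}$ remembers the integer $a$. We think of it as a register.

Now suppose that the first two strands are produced by a morphism $S$ with no inputs, and the third by a \emph{cup} $g:I\to X\otimes X$. Then in any braided monoidal category
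\begin{equation}\label{eq:intro}
(S\otimes g)\,\omega^{-a}(\varphi v\varphi)\,\omega^{a}=(S\otimes g)\,(\varphi v\varphi).
\end{equation}
Naturality is used here in two ways: $g$ can be postponed until after $\varphi v\varphi$, and all of $S\varphi v\varphi$ can be postponed until after a sweep of an output of $g$. So the register can be overwritten, provided that $g$ can be moved past $v$.

We can make this conditional by feeding the other output of $g$ into a generator with two outputs, which we call a \emph{gate}. The gate can be moved past $v$ only if its two outputs have been swept equally often before $v$. Reversing time gives a second family of registers, stored before $v$ rather than after it, and each family can guard the other. We will see that such mutually guarded registers can simulate a counter machine.

There is one real difficulty. A register must take part in several comparisons, so its strand must be split into copies. If this is done na\"ively, the part of the diagram that makes the copies is itself a morphism with no inputs, and the reasoning behind~\eqref{eq:intro} then allows the copies to be altered separately. We prevent this with a \emph{pin}, a small link between the register and an input of $v$. The link can be shifted from one cup to another, so that it never obstructs any single cup, but it cannot be removed.

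\subsection{Some remarks on related work}

Braid groups are already known to have undecidable problems, such as membership in finitely generated subsemigroups (see~\cite{KP17}). We do not use these results, in which the input includes a list of permitted operations; here the only operations are the axioms.

Several of our tools are classical. Sweeps arise from pushing the point at infinity around the strands, and braids act on them by Artin's representation~\cite{Bir74,FM12}. The invariant that detects a pin is a coloring by crossed $G$-sets in the sense of Freyd and Yetter~\cite{FY89}, and is a relative of Milnor's triple linking number~\cite{Mil54}. Our guarded programs are in the spirit of the constraint logic of Hearn and Demaine~\cite{HD05}. The passage from a deterministic machine to an equivalence relation is due to Post~\cite{Pos47}.

Our construction uses generators with no inputs, generators with no outputs, and generators with several of each. In particular, it does not settle the word problem for the signature consisting only of a cup and a cap.

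\section{Terms and moves}\label{sec:terms}

By the coherence theorem~\cite{JS93} we may take our monoidal categories to be strict. Unless otherwise stated, a signature $\Sigma$ has one object, so that the objects of the free braided monoidal category $\B\Sigma$ are natural numbers. A \textbf{state} is a morphism with domain $0$, and a \textbf{scalar} is a morphism $0\to0$. A \textbf{cup} is a generator $0\to2$ and a \textbf{cap} is a generator $2\to0$. In the positive crossing $\sigma:2\to2$ the left strand passes over the right one. We write $\sigma_i$ for this crossing of the strands $i$ and $i+1$, and we continue to compose from left to right.

\begin{defn}
A \textbf{layer} is a morphism $1\otimes u\otimes1$, where $u$ is a generator or $\sigma^{\pm1}$. A \textbf{term} is a composable list of layers. A \textbf{move} does one of the following:
\begin{enumerate}
\item inserts or deletes $\sigma_i\sigma_i^{-1}$ or $\sigma_i^{-1}\sigma_i$;
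\item exchanges two consecutive layers that act on disjoint blocks of strands;
\item slides a generator or a crossing past a single strand, which passes entirely over it or entirely under it.
\end{enumerate}
\end{defn}

These are the inverse law, the interchange law, and naturality, applied to layers. Thus two terms are equal in $\B\Sigma$ if and only if they are connected by moves. In particular, equality is computably enumerable.

A term has an underlying directed graph. Its vertices are the occurrences of generators, and the inputs and outputs of each vertex are ordered. Moves carry this graph along unchanged. We say that one vertex \textbf{precedes} another in a term if its layer comes earlier. This relation changes only when two consecutive layers are exchanged. Given a set of edges, we can also erase all other edges from a term, and then each move becomes either a move or nothing.

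Finally, let $(-)^\dagger$ be the time reversal of terms. It reverses the order of the layers, inverts each crossing, and replaces each generator $u:k\to l$ by a generator $u^\dagger:l\to k$. It takes moves to moves.

\section{Sweeps}

Let $J$ be a block of consecutive strands among $N$. Let $\rho_J$ be the double braiding of $J$ with the block of all strands to its right, and $\lambda_J$ the double braiding of the block of all strands to its left with $J$. The \textbf{sweep} of $J$ is the pure braid $\omega_J=\rho_J\lambda_J$; for a single strand we write $\omega_i$. The sweep $\omega_J$ is natural with respect to morphisms applied to $J$, to its left, or to its right.

Put $\sigma=\sigma_i$, $\lambda=\lambda_i$, and $\rho=\rho_{i+1}$. Then $\lambda$ and $\rho$ commute, and
\[ \omega_i=\sigma\rho\sigma\lambda,\qquad \omega_{i+1}=\rho\sigma\lambda\sigma. \]
For $J=\{i,i+1\}$ we have $\sigma\rho\sigma\rho=\rho_J\sigma^2$ and $\lambda\sigma\lambda\sigma=\lambda_J\sigma^2$. Therefore
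\begin{equation}\label{eq:artin}
\omega_i\sigma_i=\sigma_i\omega_{i+1},\qquad \omega_i\omega_{i+1}=\omega_{\{i,i+1\}}\sigma_i^4 .
\end{equation}
The second equation can be cabled, replacing the two strands by adjacent blocks. By induction, for any block $J=\{i,\dots,j\}$ we get
\begin{equation}\label{eq:block}
\omega_i\cdots\omega_j=\omega_J\tau_J,
\end{equation}
where $\tau_J$ is a braid involving only the strands of $J$.

Let $F_N$ be the free group on letters $x_1,\dots,x_N$. We regard it as the fundamental group of a plane with $N$ punctures in a row, based at a point below them, so that $x_J=x_i\cdots x_j$ is the loop around the block $J$. Fix a generator $v:2\to2$ with $v^\dagger=v$, which we call the \textbf{head}.

\begin{defn}
A \textbf{tape} is an element of $F_N$, or an expression $w_1vw_2$ with $w_1,w_2\in F_N$. It denotes the morphism $[w]:N\to N$ obtained by reading $x_i$ as $\omega_i$ and applying $v$ to the first two strands.
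\end{defn}

We have $[w]^\dagger=[w^{-1}]$, if $(w_1vw_2)^{-1}$ is understood as $w_2^{-1}vw_1^{-1}$. The exponent sum of a letter in $w_1vw_2$ means its total in $w_1$ and $w_2$.

A loop \textbf{avoids} a disc if it has a based representative disjoint from that disc, and a tape avoids the disc if each of its parts does. By the usual removal of bigons~\cite[\S1.2]{FM12}, a loop that avoids each of several disjoint discs avoids them all at once. The loops avoiding the round disc about a block $J$ are the words in $x_J$ and the letters outside $J$.

We now record how tapes can be moved past other morphisms. In the following three lemmas, the morphisms in question leave the first two strands alone, and so they commute with $v$.

\begin{lem}\label{lem:braid}
For each braid $\beta$ leaving the first two strands alone, there is an automorphism $\beta^*$ of $F_N$ with $\beta[w]=[\beta^*w]\beta$ for all tapes $w$. It takes each letter to a conjugate of the letter at the other end of the same strand. Every homeomorphism of the punctured plane supported in a disc about the last $N-2$ punctures induces such an automorphism.
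\end{lem}
\begin{proof}
By~\eqref{eq:artin} and naturality, we can let $\sigma_i^*$ send $x_{i+1}$ to $x_i$, fix $x_ix_{i+1}$, and fix the remaining letters. This is the automorphism induced by a half twist, and half twists generate the mapping class group of a punctured disc.
\end{proof}

\begin{lem}\label{lem:block}
Let $u$ be applied to a block $J$ not meeting the first two strands, producing a block $J'$. Let $w$ be a tape in $x_{J'}$ and the letters outside $J'$, and let $u^*w$ be obtained by replacing $x_{J'}$ with $x_J$. Then $u[w]=[u^*w]u'$, where $u'$ depends only on $u$ and the exponent sum of $x_{J'}$ in $w$. If $J'$ is empty, then $u'=u$.
\end{lem}
\begin{proof}
If $x_J$ and $x_{J'}$ were read as $\omega_J$ and $\omega_{J'}$, this would be naturality with $u'=u$. The correction $\tau_J$ in~\eqref{eq:block} commutes with $v$, with $\omega_J$, and with the sweeps of strands outside $J$, and similarly for $\tau_{J'}$. So we can take $u'=\tau_J^{-k}u\tau_{J'}^{k}$, where $k$ is the exponent sum.
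\end{proof}

The next lemma is the general form of~\eqref{eq:intro}.

\begin{lem}\label{lem:cup}
Let $S=(S_1\otimes g)\gamma$, where $S_1$ is a state with at least two outputs, $g$ is a cup, and $\gamma$ is a composite of crossings and caps leaving the first two strands alone. Let $x$ be the letter of an output of $S$ that comes from $g$. If two tapes $w,w'$ have the same exponent sums, and become equal on setting $x=1$, then $S[w]=S[w']$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:braid} and~\ref{lem:block} we can pull both tapes back through $\gamma$, and this preserves the hypotheses. So assume that $\gamma$ is an identity. For any states $S':0\to N-2$ and $g':0\to2$ we have
\[
(S'\otimes g')\,\omega_i=\begin{cases}(S'\omega_i)\otimes g' & i\le N-2,\\ S'\otimes(g'\sigma^2) & i\ge N-1,\end{cases}
\]
by naturality of the braiding with respect to $g'$ in the first case and $S'$ in the second. Hence
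\[ (S_1\otimes g)[w]=(S_1[\bar w])\otimes(g\sigma^{2k}), \]
where $\bar w$ is $w$ with the last two letters deleted and $k$ is their total exponent. Both $\bar w$ and $k$ are the same for $w'$.
\end{proof}

\section{Guarded programs}

We next put an undecidable problem into a form that our registers can handle.

\begin{defn}
A \textbf{counter system} of dimension $r$ is a finite list of \textbf{rules} $t=1,\dots,m$. Rule $t$ is a set of equations on a pair of vectors $(L,R)\in\Z^r\times\Z^r$. It contains the equation $L_i=R_i+\delta_{t,i}$ for every $i$, where $\delta_{t,i}\in\{0,1\}$, and possibly some equations $L_i=0$ or $R_i=0$. We require that each rule have a solution, and that one rule be just $L=R$. We write $\sim$ for the equivalence relation on $\Z^r$ generated by the solutions of the rules.
\end{defn}

\begin{lem}\label{lem:counter}
There is a counter system for which some equivalence class of $\sim$ is a many-one complete computably enumerable set.
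\end{lem}
\begin{proof}
Take a register machine with complete halting problem that empties its registers before halting~\cite{Min67}. Code its registers as the exponents of distinct primes in a single integer. We obtain a deterministic system on pairs $(q,x)$, with $q$ a control state and $x\in\Z$, given by finitely many clauses
\[ (q,\;pz+k)\longrightarrow(q',\;p'z+k')\qquad(z\in\Z) \]
with $p,p'>0$. Here an increment is a multiplication by a prime, and a conditional decrement has one clause for each residue modulo that prime. The halting configuration $(q_h,1)$ has no successor. So by determinism, the configurations that reach it are closed under both predecessors and successors, and they form its class under the generated equivalence relation.

Add a second counter $y$, identifying $(q,x)$ with $(q,x,0)$. Replace each clause by two new control states $u,u'$ and the reversible transitions
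\begin{gather*}
(q,x,0)\leftrightarrow(u,x-k,0),\qquad (u,x,y)\leftrightarrow(u,x-p,y+p'),\\
(u,0,y)\leftrightarrow(u',0,y),\\
(u',x,y)\leftrightarrow(u',x+1,y-1),\qquad (u',x,0)\leftrightarrow(q',x+k',0).
\end{gather*}
An orbit of either loop has at most one point with $x=0$ and at most one with $y=0$. So these transitions connect exactly the pairs of old configurations related by the clause.

By inserting further control states, arrange that each transition adds a vector in $\{0,1\}^2$ or its negative, and that zero tests occur only in transitions adding $0$. Then replace each transition $q\leftrightarrow q'$ by a new control state $e$ and two transitions $e\to q$ and $e\to q'$, with the same tests, each adding a vector in $\{0,1\}^2$.

Finally, introduce a coordinate for each control state. Code an old state $q$ by the unit vector in coordinate $q$, and a new state $e$ by the negative of the unit vector in coordinate $e$. The transition $e\to q$ becomes a rule that also adds $1$ in coordinates $e$ and $q$. This rule requires all control coordinates of $R$ other than $e$, and all control coordinates of $L$ other than $q$, to vanish. Its solutions are exactly the codes of instances of the transition. Adjoining the rule $L=R$ completes the construction.
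\end{proof}

Fix such a system for the rest of the paper. Our registers will only be able to test conjunctions of equations, whereas a counter system involves a choice among rules. We supply the choice by a marker that travels along a row of auxiliary variables $s_j$.

\begin{defn}\label{def:program}
The \textbf{future variables} are $A_i,L_i,R_i,B_i$ for $1\le i\le r$, and $Z$. The \textbf{past variables} are $s_1,\dots,s_{2m}$ and $n$. Each variable $X$ has a \textbf{guard} $\Gamma_X$, which is the following set of equations in variables of the other kind.
\[
\begin{array}{l|l}
X&\Gamma_X\\\hline
A_i& n=1\\
B_i& n=0\\
L_i,\ R_i& s_{2t-1}=s_{2t}\ \ (1\le t\le m),\quad n=n\\
Z& s_1=1,\quad s_{2t}=s_{2t+1}\ \ (1\le t<m),\quad s_{2m}=0,\quad n=n\\
n& A_i=L_i,\quad R_i=B_i\ \ (1\le i\le r),\quad Z=1\\
s_{2t-1},\ s_{2t}& \text{the equations of rule }t,\quad Z=0
\end{array}
\]
A \textbf{step} changes arbitrarily the value of one variable whose guard holds. The \textbf{initial assignment} of $a\in\Z^r$ has $A=a$ and all other variables $0$.
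\end{defn}

The trivial equation $n=n$ is included so that the following symmetry holds:
\begin{equation}\label{eq:sym}
X'\text{ occurs in }\Gamma_X\quad\Longleftrightarrow\quad X\text{ occurs in }\Gamma_{X'}.
\end{equation}

We will need to allow values that are not integers. Let $Y^+$ and $Y^-$ be sets with actions of $\Z$, written additively, each having a chosen element $0$ with trivial stabilizer. We identify the orbit of $0$ with $\Z$. The guards and steps still make sense when future variables take values in $Y^+$ and past variables in $Y^-$.

\begin{prop}\label{prop:safe}
If a sequence of steps with values in $Y^\pm$ leads from the initial assignment of $a$ to that of $a'$, then $a\sim a'$.
\end{prop}
\begin{proof}
Call a vector \emph{good} if it lies in $\Z^r$ and is equivalent to $a$. If $(L,R)$ satisfies a rule and one of $L,R$ is good, then so is the other. We claim that the following hold throughout.
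\begin{enumerate}
\item If $s_{2t-1}\ne s_{2t}$, then $(L,R)$ satisfies rule $t$.
\item If $Z\ne0$, then $\Gamma_Z$ holds.
\item If $n\ne1$ then $A$ is good, and if $n\ne0$ then $B$ is good.
\end{enumerate}
They hold initially. The first is preserved because $L$ and $R$ change only when all its hypotheses fail, while $s_{2t-1}$ and $s_{2t}$ change only when its conclusion holds. The second is preserved because $Z$ changes only when $\Gamma_Z$ holds, and the $s_j$ only when $Z=0$.

For the third, $A$ changes only when $n=1$ and $B$ only when $n=0$. When $n$ changes we have $Z=1$, so $\Gamma_Z$ holds. Since $1\ne0$, this forces $s_{2t-1}\ne s_{2t}$ for some $t$, and so $(A,B)=(L,R)$ satisfies rule $t$. At least one of $A,B$ is good, so both are.

At the end $n=0$, so $a'$ is good.
\end{proof}

\section{The scalar associated to a vector}

We will build a finite signature $\Sigma$ and, for each $a\in\Z^r$, a scalar $D(a)$ in which every generator of $\Sigma$ occurs exactly once. It consists of a fixed state, a tape depending on $a$, and a fixed morphism with codomain $0$. We begin by drawing the punctured plane in which the tape lives.

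Along a horizontal line, from left to right, place two punctures and then one round disc for each variable, in the order
\[ s_1,\dots,s_{2m},\quad n,\quad A_1,L_1,R_1,B_1,\quad\dots,\quad A_r,L_r,R_r,B_r,\quad Z. \]
Put a \textbf{spare} puncture in each disc. For each variable $X$ and each $E\in\Gamma_X$, draw a \textbf{chord}: a segment, disjoint from all other chords, whose endpoints are two new punctures. An equation that occurs in several guards thus gets several chords. They are drawn as follows (see Figure~\ref{fig:row}).
\begin{itemize}
\item Two distinct variables occurring in one equation are always neighbors. The chord is then horizontal, with an endpoint in each of their discs. The chords for $L_i=R_i+1$ lie below those for $L_i=R_i$.
\item The chord for $X'=0$ goes vertically from inside the disc of $X'$ to an \textbf{outer} endpoint just above it.
\item The chord for $X'=1$ goes horizontally from inside the disc of $X'$ to an outer endpoint just to its left.
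\item The chord for $n=n$ lies inside the disc of $n$.
\end{itemize}
Let $N$ be the number of punctures. We identify this plane with the standard one by a homeomorphism supported to the right of the first two punctures. To avoid a chord will mean to avoid a thin disc around it.

\begin{figure}
\centering
\begin{tikzpicture}
\foreach \x/\n in {0/A_i,3/L_i,6/R_i,9/B_i}{
  \draw (\x,0) circle (.9); \node at (\x,0) {$\n$};
  \fill (\x,-.6) circle (1.3pt);}
\foreach \a/\b/\c/\d in {.6/0/2.4/0, 3.6/.3/5.4/.3, 3.6/-.3/5.4/-.3,
    6.6/0/8.4/0, 3/.6/3/1.5, 6/.6/6/1.5}{
  \draw[thick] (\a,\b)--(\c,\d);
  \fill (\a,\b) circle (1.3pt); \fill (\c,\d) circle (1.3pt);}
\draw[dashed] (5.4,-.3) circle (.17);
\draw[dashed] (5.4,-.47)--(5.4,-1.4) node[below] {$\kappa_i$};
\end{tikzpicture}
\caption{Part of the punctured plane, with one chord of each kind}
\label{fig:row}
\end{figure}

A \textbf{lasso} is a loop that approaches some punctures from directly below, circles them once, and returns. We use the name of each variable also for the lasso around its disc. Let $\bar s$, $\bar n$, and $\bar Z$ be the lassos around the outer endpoints of the chords for $s_1=1$, $n=1$, and $Z=1$ respectively. Let $\kappa_i$ be the lasso around the right endpoints of the chords for $L_i=R_i+1$.

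A product of neighboring lassos, such as $\bar s s_1\cdots s_j$ or $L_iR_iB_i$ or $A_iL_i\kappa_i$, is represented by a simple loop. This loop crosses only those chords having exactly one endpoint inside it. Note also that none of our lassos enters the disc of a variable, except that $\kappa_i$ enters the disc of $R_i$.

The \textbf{lower regions} are the discs of the future variables together with thin discs around the chords of their guards. They are pairwise disjoint, since these guards involve only past variables. The \textbf{upper regions} are defined in the same way from the past variables.

\begin{defn}\label{def:S}
The state $S:0\to N$ is the composite of the following four stages, in which all the named generators are distinct.
\begin{enumerate}
\item Apply a generator $\alpha$ with no inputs. Its outputs are, in order: two \textbf{head strands}; one strand for each further puncture lying in no lower region; and for each future variable $X$ a block, the \textbf{bundle} of $X$, with one strand for each $E\in\Gamma_X$.

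\item For each future variable $X$ in turn, apply a \textbf{pin}, as follows. At the left end of its bundle apply cups $p_X$ and $p'_X$, adding four strands $y,u$ and $u',y'$ to the bundle. Carry the second head strand over the intervening strands until it is next to $u$, apply $\sigma^2$ to it and $u$, and carry it back over the same strands. Then apply a cap $q_X$ to $u,u'$.

\item Within the bundle of each future variable $X$, apply a cup $g_{X,E}$ for each $E\in\Gamma_X$, then any braid that puts the strands in the required order, and then the following generators side by side.
\begin{itemize}
\item A \textbf{hub} $h_X$. Its inputs are $y$, $y'$, and the first outputs of all the $g_{X,E}$. It has one output for each puncture in the disc of $X$.
\item For each $E\in\Gamma_X$, a \textbf{gate} $k_{X,E}:2\to2$. Its inputs are the second output of $g_{X,E}$ and the strand from $\alpha$ belonging to $(X,E)$.
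\end{itemize}

\item Apply a braid $\beta$, leaving the head strands alone, such that $\beta^*$ is induced by a homeomorphism of the following kind. It takes the disc of each future variable to the round disc about the outputs of its hub, and the thin disc around the chord of $(X,E)$ to the round disc about the outputs of $k_{X,E}$.
\end{enumerate}
Such a $\beta$ exists by Lemma~\ref{lem:braid}, since the lower regions are disjoint.

The same construction, applied to the past variables and the upper regions with new generators, gives a second state. Let $U:N\to0$ be its time reversal. We write $\alpha^\dagger$, $h_X^\dagger$, $k_{X,E}^\dagger$, and so on for the generators of $U$. The signature $\Sigma$ consists of $v$ and the generators of $S$ and $U$.
\end{defn}

For a tape $w$, let $e_X(w)$ be the exponent sum of the spare puncture of $X$. Since Lemma~\ref{lem:cup} preserves exponent sums, we add compensating letters at the two ends of the tape. With the products taken in a fixed order, put
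\[
w^+=\prod_{X\text{ future}}X^{-e_X(w)},\qquad w^-=\prod_{X\text{ past}}X^{-e_X(w)},\qquad D(w)=S\,[w^+\,w\,w^-]\,U.
\]
The tapes that we use have the form
\begin{equation}\label{eq:tape}
w=\bar s\,s_1\cdots s_j\;\cdot\;\bar n\,n^{\nu}\;\cdot\;x_1vx_1\;\cdot\;w_1\cdots w_r\;\cdot\;\bar Z\,Z^{\zeta},
\end{equation}
where $\nu,\zeta\in\{0,1\}$ and the \textbf{row} $w_i$ is a word in $A_i,L_i,R_i,B_i$ followed by $\kappa_i$. For $a\in\Z^r$, we define $D(a)$ to be $D(w)$ with $j=\nu=\zeta=0$ and $w_i=A_i^{a_i}\kappa_i$. This term is computable from $a$. Its graph is connected, and does not depend on $a$, since sweeps are pure braids.

The next two sections prove the two directions of the following theorem.

\begin{thm}\label{thm:sim}
$D(a)=D(a')$ in $\B\Sigma$ if and only if $a\sim a'$.
\end{thm}

\section{Constructing equalities from computations}

We first show that a variable can be overwritten when its guard holds in a geometric sense.

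\begin{lem}\label{lem:write}
Let $X$ be a future variable, and let $w$ be a tape avoiding the disc of $X$ and the chords of $\Gamma_X$. Then $S[Xw]=S[wX]$.
\end{lem}
\begin{proof}
Anything applied within the bundle of $X$ commutes with the other parts of stages 2 and 3, since in the other pins the head strand passes over the whole bundle or not at all. Thus we can write $S=S_0H\beta$, where $H$ consists of the hub and gates of $X$.

We claim that for each cup $g$ among $p_X$, $p'_X$, and the $g_{X,E}$, the state $S_0$ has the form required in Lemma~\ref{lem:cup}. It is enough that $g$ can be postponed until after all crossings involving the head strands, because by naturality we may then create it at the far right and braid it into place. This is clear for $g_{X,E}$. It holds for $p'_X$ because the pin does not involve its outputs until the cap.

For $p_X$, let $\Lambda$ be the braid in the pin. Let $\Lambda'$ be the similar braid in which the head strand passes over $u$ as well, and $\sigma^2$ is applied to it and $u'$. In $\Lambda'\Lambda$ the head strand is double braided with the pair $u,u'$, so naturality gives $\Lambda'\Lambda q_X=q_X$. Hence $\Lambda q_X=(\Lambda')^{-1}q_X$. In $(\Lambda')^{-1}$ the head strand passes over both outputs of $p_X$, so $p_X$ can be postponed. This proves the claim.

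Now pull the tapes $Xw$ and $wX$ back through $\beta$ and $H$. Lemmas~\ref{lem:braid} and~\ref{lem:block} apply, because both tapes avoid the regions corresponding to the outputs of $H$. They have the same exponent sums, so $H$ is modified in the same way for both.

The lasso $X$ is conjugate, among loops avoiding these regions, to the boundary of the disc of $X$. It therefore pulls back to a product $z_1\cdots z_l$ of conjugates of the letters of the inputs of $h_X$. If $w$ pulls back to $w^*$, it remains to show that
\[ S_0[z_1\cdots z_l\,w^*]=S_0[w^*z_1\cdots z_l]. \]
Every input of $h_X$ comes from one of the cups in the claim. So Lemma~\ref{lem:cup} lets us move $z_l,\dots,z_1$ past $w^*$ one at a time.
\end{proof}

\begin{prop}\label{prop:write}
We have $D(w'w'')=D(w'Xw'')$ in each of the following cases.
\begin{enumerate}
\item $X$ is a future variable, and $w'$ avoids its disc and the chords of $\Gamma_X$.
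\item $X$ is a past variable, and $w''$ avoids its disc and the chords of $\Gamma_X$.
\end{enumerate}
\end{prop}
\begin{proof}
In the first case, the lassos of all future variables avoid the same disc and chords. So Lemma~\ref{lem:write} lets us move the new letter $X$ to the very beginning, and from there to the power of $X$ in the compensating prefix. There it cancels the change in that prefix. The second case follows by time reversal.
\end{proof}

\begin{prop}\label{prop:upper}
If $a\sim a'$, then $D(a)=D(a')$.
\end{prop}
\begin{proof}
We apply Proposition~\ref{prop:write} to tapes of the form~\eqref{eq:tape}. Since we only insert $R_i$ before $\kappa_i$, the condition on discs is always satisfied, and we need only check the chords.

The part of the tape before $v$ avoids the chords of $\Gamma_{L_i}$ and $\Gamma_{R_i}$ when $j$ is even, and those of $\Gamma_Z$ when $j$ is odd. It avoids those of $\Gamma_{B_i}$ when $\nu=0$, and those of $\Gamma_{A_i}$ when $\nu=1$. In each case we may freely insert and delete letters of the corresponding future variables, in their own parts of the tape.

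For the part after $v$, let $(b+\delta,b)$ be a solution of rule $t$, and drop the row subscript $i$. We claim that a row of the form
\begin{equation}\label{eq:row}
(PLRQ)^b(PL)^\delta\kappa,\qquad P\in\{1,A\},\quad Q\in\{1,B\},
\end{equation}
avoids the chords of the equations of rule $t$.
\begin{itemize}
\item For $L=R+\delta$, the loop $PLRQ$ avoids the chord. So does $PL\kappa$ if $\delta=1$, and so does $\kappa$ if $\delta=0$.
\item If the rule contains $R=0$, then $b=0$ and the row is $(PL)^\delta\kappa$.
\item If it contains $L=0$, then $b=-\delta$ and the row reduces to $(RQ)^{-\delta}\kappa$.
\end{itemize}
The claim remains true if the row is prefixed by a power of $A$ or $B$. Thus, when all rows have this form and $\zeta=0$, we may insert or delete $s_{2t-1}$ and $s_{2t}$. Moreover, when $P=A$ and $Q=B$ the row~\eqref{eq:row} also avoids the chords for $A=L$ and $R=B$. When all rows are of this kind and $\zeta=1$, we may therefore change $\nu$.

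Now suppose that $\zeta=0$ and the rows are all of the form $A^a\kappa$, or all of the form $B^b\kappa$. Then we can change $j$ from $2t-2$ to $2t$, leaving everything else the same. To do so, choose any solution $(b'+\delta,b')$ of rule $t$, insert $(LR)^{b'}L^\delta$ before $\kappa$ in each row, insert $s_{2t-1}s_{2t}$, and delete the letters $L$ and $R$ again. So for such tapes, $D(w)$ is the same for all even $j$.

Finally, let $(a,b)$ be a solution of rule $t$, so that $a=b+\delta$. Each line of the following table gives the same scalar as the one before it.
\[
\begin{array}{ccc|l|l}
j&\nu&\zeta&\text{rows}&\text{variables changed}\\\hline
2t-2&0&0&A^a\kappa&\\
2t-2&0&0&(ALR)^b(AL)^\delta\kappa&L,\ R\\
2t-1&0&0&(ALR)^b(AL)^\delta\kappa&s_{2t-1}\\
2t-1&0&1&(ALRB)^b(AL)^\delta\kappa&B,\ Z\\
2t-1&1&1&(ALRB)^b(AL)^\delta\kappa&n\\
2t-1&1&0&(LRB)^bL^\delta\kappa&A,\ Z\\
2t-2&1&0&(LRB)^bL^\delta\kappa&s_{2t-1}\\
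2t-2&1&0&B^b\kappa&L,\ R
\end{array}
\]
The first line gives $D(a)$. The scalar given by the last line depends only on $b$, and applying the same table to the rule $L=R$ shows that it is $D(b)$.
\end{proof}

\section{Extracting computations from equalities}

For the converse we must deal with an arbitrary sequence of moves, whose intermediate terms need not resemble any $D(w)$. We will read values of the variables from such terms, looking only at three strands at a time. Throughout this section, all terms are connected by moves to $D(a)$. We name the edges that pass through the tape of $D(a)$ by their punctures. We write $f_1,f_2$ for the inputs of $v$ and $f_1',f_2'$ for its outputs.

In the pure braid group $P_3$, put $\varphi=\omega_1$ and $\omega=\omega_3$. Let $Y^+$ be the set of cosets $\cl{\omega}\backslash P_3$, with
\[ 0=\cl\omega\varphi\qquad\text{and}\qquad y+k=y\omega^k. \]
Modulo the center, $\varphi$ and $\omega$ equal $\sigma_2^{-2}$ and $\sigma_1^{-2}$, which freely generate the quotient of $P_3$ by its center. So the stabilizer of $0$ is trivial.

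A \textbf{line} is a directed path of edges that ends at $\alpha^\dagger$ and does not meet $v$. Suppose that the first vertex of a line $\ell$ precedes $v$ in some term. Keep only $f_1'$, $f_2'$, and $\ell$, in the part of the term between $v$ and $\alpha^\dagger$. This gives a braid on three strands, which ends with $\ell$ on the right. If it starts with $\ell$ on the left, prefix the braid carrying $\ell$ from right to left over the other two strands. We obtain a pure braid $b(\ell)$, whose coset in $Y^+$ we call $\cl\ell$.

\begin{lem}\label{lem:line}
If the first vertex of $\ell$ precedes $v$ both before and after a move, then that move does not change $\cl\ell$.
\end{lem}
\begin{proof}
Sliding $v$ past a strand of $\ell$ multiplies $b(\ell)$ on the left by $1$ or $\omega^{\pm1}$. Every other move leaves the braid unchanged.
\end{proof}

Each puncture $e$ in the disc of a future variable $X$ determines a line $\ell_e$ starting at the hub $h_X$. The spare puncture, which we call $e_X$, leads directly to $\alpha^\dagger$. Any other leads to a gate of $U$, and we continue along the edge from that gate to $\alpha^\dagger$. In the same way, each outer endpoint of a chord of an equation in future variables determines a line starting at $\alpha$.

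\begin{defn}
A future variable $X$ is \textbf{readable} in a term if $h_X$ precedes $v$. Its \textbf{value} is then $\cl{\ell_{e_X}}$.
\end{defn}

In $D(a)$ itself, the morphism $U$ contributes nothing to $b(\ell_e)$. Hence $b(\ell_e)=\varphi\omega^k$, where $k$ is the exponent sum of the letter of $e$ after $v$. So every future variable is readable, with its value in the initial assignment of $a$. The line of an outer endpoint has the class $0$ or $1$ named in its equation, and by Lemma~\ref{lem:line} it keeps this class in every term. Finally, for $e$ in the disc of $X$ we have in $D(a)$
\begin{equation}\label{eq:offset}
\cl{\ell_e}=\cl{\ell_{e_X}}+d(e),
\end{equation}
where $d(e)=1$ if $e$ is the right endpoint of a chord for $L_i=R_i+1$, and $d(e)=0$ otherwise.

The main point is that~\eqref{eq:offset} holds again whenever $X$ becomes readable again. This is where the pin is needed. Fix $X$ and $e\ne e_X$, and write $h=h_X$, $\ell=\ell_e$, $\ell_0=\ell_{e_X}$, and $d=d(e)$. Let $\lk(f_1',\ell)$ be the number of times that $f_1'$ passes under $\ell$, counted with sign.

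\begin{lem}\label{lem:pin}
In any term in which $h$ and $v$ occupy consecutive layers,
\[ \lk(f_1',\ell)-\lk(f_1',\ell_0)=d. \]
\end{lem}
\begin{proof}
Erase all edges except $f_1$, $f_2$, $f_1'$, the edges $y,u,u',y'$ of the pin of $X$, and the edges of $\ell_0$ and $\ell$. Let $\tau$ be the signed number of times that $\ell_0$ passes under $\ell$. Moves do not change $\tau$, since they do not change the two-strand braid formed by these lines between $h$ and $\alpha^\dagger$.

Let $G=M\rtimes\cl T$ be the wreath product $\Z\wr\Z$, so that $M$ is free abelian on the elements $c_j=T^jcT^{-j}$ for $j\in\Z$. Give the remaining edges the following \emph{base colors}:
\[
u,y':\ c\qquad y,u':\ c^{-1}\qquad \ell_0:\ T\qquad \ell:\ T^{-1}\qquad f_1,f_2,f_1':\ 1.
\]
Cut the edges into arcs where they pass under other strands. A \emph{labeling} assigns an element $\gamma\in G$ to each arc. An arc with base color $z$ and label $\gamma$ has \emph{color} $\gamma z\gamma^{-1}$. We require that passing under an arc multiplies the label on the left by the color of that arc at a positive crossing, and by its inverse at a negative one. At the vertices we require the following.
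\begin{itemize}
\item At $\alpha$, $p_X$, $p'_X$, and the gate on $\ell$, the two labels are equal.
\item At $q_X$, the two labels are congruent modulo $M$.
\item At $h$, all four labels are congruent modulo $M$, and the two output labels are equal.
\item At $v$, we have $\gamma(f_2)=\gamma(f_1)c$ and $\gamma(f_1')=\gamma(f_1)$.
\item At $\alpha^\dagger$, the colors of $\ell_0$ and $\ell$ are mutually inverse, and $\gamma(\ell_0)^{-1}\gamma(f_1')\in T^{\tau-d}M$.
\end{itemize}
Each of these conditions is invariant under multiplying all the labels on the left by one element of $G$. So it is preserved when a vertex slides under a strand. Each also implies that the product of the input colors equals the product of the output colors. So a strand passing under a vertex is affected in the same way on either side of it. The moves involving only crossings are the usual invariance of Wirtinger colorings. Thus the existence of a labeling is invariant under moves.

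The term $D(a)$ has a labeling. Start with the label $1$ at $\alpha$, $p_X$, and $p'_X$. Until $h$, all colors and labels lie in $M$, so the conditions at $q_X$ and $h$ hold if we give the outputs of $h$ the label $1$. In $S$, the edge $f_1$ passes under nothing, and $f_2$ passes under $u$ once and under no other remaining edge. So their labels at the end of $S$ are $1$ and $c$.

After $h$, the only nontrivial colors are $T$ on $\ell_0$ and $T^{-1}$ on $\ell$. The tape before $v$ has equal exponent sums in $e$ and $e_X$, so $f_1$ and $f_2$ still have labels $1$ and $c$ at $v$. After $v$, the exponent sum of $e$ exceeds that of $e_X$ by $d$. So at $\alpha^\dagger$ we have $\gamma(f_1')=T^{-d}$ and $\gamma(\ell_0)=T^{-\tau}$, as required.

Now take a labeling of a term in which $h$ and $v$ are consecutive, and let the labels at $h$ be congruent to $T^j$ modulo $M$. Before these two layers, only $y,u,u',y'$ have nontrivial colors. These colors lie in $M$, so in this part of the term the labels are constant modulo $M$ along edges. Since $y$ and $y'$ lead to $h$, and $u$ and $u'$ share cups with them, every color in this part is $c_j^{\pm1}$ or $1$.

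The edges $f_1$ and $f_2$ start with equal labels, so at $v$ the element $\gamma(f_2)\gamma(f_1)^{-1}$ is a power of $c_j$. But by the condition at $v$ it equals $c_i$, where $\gamma(f_1)\equiv T^i$ modulo $M$. Hence $i=j$.

Writing $W$ for the difference in the statement, it follows that at $\alpha^\dagger$ we have $\gamma(f_1')\equiv T^{j-W}$ and $\gamma(\ell_0)\equiv T^{j-\tau}$. The condition at $\alpha^\dagger$ now gives $W=d$.
\end{proof}

\begin{prop}\label{prop:offset}
Equation~\eqref{eq:offset} holds in every term in which $X$ is readable.
\end{prop}
\begin{proof}
When $v$ precedes $h$, let $b'(\ell)$ be the braid formed by $f_1',f_2',\ell$ between $h$ and $\alpha^\dagger$, and similarly for $\ell_0$. These two braids start with the line in the same position relative to $f_1'$ and $f_2'$, since the outputs of $h$ form a block. We prove the following two statements together, by induction along a sequence of moves from $D(a)$.
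\begin{enumerate}
\item If $h$ precedes $v$, then $\cl\ell=\cl{\ell_0}+d$.
\item If $v$ precedes $h$, then $b'(\ell)=b'(\ell_0)\,\omega^d$.
\end{enumerate}
Consider a move that does not exchange $h$ and $v$. It preserves the first statement by Lemma~\ref{lem:line}. It preserves the second because it either leaves both braids unchanged or multiplies both on the left by the same crossing.

At a move exchanging $h$ and $v$, the braids $b(\ell)$ and $b(\ell_0)$ on one side are obtained from $b'(\ell)$ and $b'(\ell_0)$ on the other by adding the same prefix. So the second statement implies the first. Conversely, the first says that
\[ b(\ell)=\omega^k\,b(\ell_0)\,\omega^d \]
for some $k$. Counting how often the first strand passes under the third, we get $\lk(f_1',\ell)-\lk(f_1',\ell_0)=k+d$. By Lemma~\ref{lem:pin} we have $k=0$, which gives the second statement.
\end{proof}

Time reversal turns $D(a)$ into a term of the same form, with the two kinds of variable exchanged and the tape inverted. So everything above has a mirror image. A past variable $X$ is readable when $v$ precedes $h_X^\dagger$. Its value then lies in $Y^-$, the same set of cosets with $0=\cl\omega\varphi^{-1}$ and $y+k=y\omega^{-k}$.

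We say that an equation is \textbf{witnessed} in a term if its variables are readable there and their values satisfy it.

\begin{lem}\label{lem:witness}
Suppose that a variable $X$ is readable at both ends of a sequence of moves, with different values. Then each $E\in\Gamma_X$ is witnessed in some term strictly between the two ends.
\end{lem}
\begin{proof}
By symmetry we may assume that $X$ is a past variable. Consider the mirror image of a line, running from $\alpha$ through the spare puncture of $X$ to $h_X^\dagger$, and then on to the cap $g_{X,E}^\dagger$. At both ends of the sequence, its class is the value of $X$. So by the mirror image of Lemma~\ref{lem:line}, there is a term in which $g_{X,E}^\dagger$ precedes $v$. This term is not at either end, since there $v$ precedes $h_X^\dagger$.

In this term the gate $k_{X,E}^\dagger$ also precedes $v$, since it has an edge to $g_{X,E}^\dagger$. The inputs of the gate are the endpoints of the chord of $E$. So the hubs of the variables in $E$ precede $v$, and these variables are readable. The lines of the two endpoints coincide after the gate, so they have the same class. By Proposition~\ref{prop:offset}, and our computation of the classes of outer endpoints, this equality is exactly $E$.
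\end{proof}

The equations of a guard may be witnessed at different times. The symmetry~\eqref{eq:sym} was arranged so that this does not matter.

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
One direction is Proposition~\ref{prop:upper}. For the other, take a sequence of moves from $D(a)$ to $D(a')$. At each time, let the \emph{current value} of a variable be its value in the latest term so far in which it was readable. The current values start as the initial assignment of $a$ and end as that of $a'$.

Suppose that the current value of $X$ changes at time $t_1$, and let $t_0$ be the previous time at which $X$ was readable. By Lemma~\ref{lem:witness}, each $E\in\Gamma_X$ is witnessed at some time $t_E$ with $t_0<t_E<t_1$.

Let $X'$ be a variable occurring in $E$. We claim that its current value is constant from $t_E$ to $t_1$ inclusive. Otherwise, as $X'$ is readable at $t_E$, Lemma~\ref{lem:witness} shows that every equation of $\Gamma_{X'}$ is witnessed strictly between $t_E$ and $t_1$. By~\eqref{eq:sym}, one of these equations involves $X$. So $X$ is readable strictly between $t_0$ and $t_1$, a contradiction.

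Thus $\Gamma_X$ holds for the current values both just before and just after time $t_1$, and no variable occurring in it changes at that time. Performing any simultaneous changes one at a time, we obtain a sequence of steps. Proposition~\ref{prop:safe} now gives $a\sim a'$.
\end{proof}

Together with Lemma~\ref{lem:counter}, this proves undecidability for the signature $\Sigma$.

\section{Smaller signatures and richer structures}

We finish the proof of Theorem~\ref{thm:main} by transferring the result to $\Sigma_4$, and then to the other kinds of category.

\subsection{Four generators}

Define a braided monoidal functor $\Phi:\B\Sigma\to\B\Sigma_4$ as follows. Replace each generator $u:k\to l$ by a tree of $\mu$'s from $k$ strands to one, followed by a tree of $\Delta$'s from one strand to $l$. When $k=0$ the first tree is $\eta$, and when $l=0$ the second is $\varepsilon$. In the case of $\alpha$, also insert between the two trees a chain $(\Delta\mu)^K$, where $K$ exceeds the number of all the other vertices used.

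\begin{prop}\label{prop:four}
$\Phi D(a)=\Phi D(a')$ if and only if $D(a)=D(a')$.
\end{prop}
\begin{proof}
Suppose that $\Phi D(a)$ and $\Phi D(a')$ are connected by moves. They have the same graph, so the moves induce an automorphism of it. This automorphism fixes the only $\eta$ that is followed by $(\Delta\mu)^K$. Since the graph is connected and the inputs and outputs of each vertex are ordered, it is the identity. Thus the two terms remain equal in the free braided monoidal category on the signature having a separate object for each edge and a separate generator for each vertex.

We map this last category back to $\B\Sigma$. Every generator $u$ of $\Sigma$ has either no inputs or at least two, so its first tree has a last vertex. Send that vertex to $u$. Send each edge before it to the number of inputs of $u$ that it collects, and each edge after it to the number of outputs of $u$ to which it leads. In the chain $(\Delta\mu)^K$, let the first output of each $\Delta$ carry all the outputs of $\alpha$, and the second carry none. Send all remaining vertices to identities. This functor takes $\Phi D(a)$ to $D(a)$ and $\Phi D(a')$ to $D(a')$.
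\end{proof}

Choose $a_0$ in the class provided by Lemma~\ref{lem:counter}. Then $a\mapsto\Phi D(a)$ reduces that class to the set of terms equal to $\Phi D(a_0)$. This proves the first assertion of Theorem~\ref{thm:main}.

\subsection{Balanced monoidal categories}

A balanced monoidal category~\cite{JS93} is a braided one with a natural twist $\theta$. On $k$ strands the twist is $\theta_k=\Theta_k\,\theta^{\otimes k}$, where $\Theta_k$ is the full twist braid. Terms may now contain layers $\theta^{\pm1}$ on single strands. These can be canceled and moved along edges, and a further move replaces a generator $u:k\to l$ by $\theta_k^{-1}u\theta_l$, or conversely.

\begin{prop}
If two scalar terms without twists have connected graphs and are equal in the free balanced monoidal category, then they are equal in the free braided one.
\end{prop}
\begin{proof}
Follow a sequence of moves from the first term to the second. At each stage let $j(u)$ be the net number of times that the new move has been applied at the vertex $u$. The total twist on an edge from $u$ to $u'$ is then $j(u)-j(u')$. Delete all twists, and replace each $u:k\to l$ by $\Theta_k^{j(u)}u\,\Theta_l^{-j(u)}$. No move changes the resulting morphism of the free braided monoidal category.

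At the end there are no twists, so by connectedness $j$ is constant. Replacing every generator in this way, with the same $j$, takes any term $f:k\to l$ to $\Theta_k^jf\,\Theta_l^{-j}$. Indeed, this holds for a crossing because the full twist is central. It holds for a generator layer because the full twist is the product of the full twists within three blocks and a braid of those blocks, which is natural. In particular, scalars are unchanged.
\end{proof}

Our terms $\Phi D(a)$ have connected graphs, so this proves the balanced case.

\subsection{Closed categories and Gray categories}

With Day convolution~\cite{Day70,JS93}, the Yoneda embedding of $\B\Sigma_4$ is a faithful strong braided monoidal functor into a braided monoidal closed category. Up to isomorphism, it factors through the free braided monoidal closed category on $\Sigma_4$. So the canonical functor from $\B\Sigma_4$ to the latter is faithful, which completes the proof of Theorem~\ref{thm:main}.

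\begin{rmk}
Braided monoidal closed categories are the semantic setting for braided linear $\lambda$-calculi such as that of~\cite{Has22}. It follows that a typed calculus of this kind, if it has constants for the generators of $\Sigma_4$ and presents the free such category, has undecidable equality even between terms containing no abstractions.

Similarly, Delpeuch and Vicary~\cite{DV21} observe that the braided word problem is a special case of the word problem for 3-cells of free Gray categories. The latter is therefore undecidable too, so their conjecture fails in both of its forms.
\end{rmk}

\end{document}
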